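# Existence and convergent analytical approximations of charged black holes in Einstein-Maxwell-Weyl gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged black holes in Einstein-Maxwell-Weyl gravity have been known from numerical integration and from approximations without error bounds. We prove that an asymptotically flat black hole exists for every Weyl coupling $\alpha>0$, horizon radius $r_0$ and charge $0<q\le r_0$, including the extremal case. Its metric, potential and mass are enclosed between closed-form expressions. For $r_0^2\ge4\alpha$ and every subextremal charge, and in an additional region of small charge, we prove that the Reissner-Nordström-like solution is unique. There we construct a homotopy series that converges to it geometrically, uniformly from the horizon to infinity.

## 1 Introduction

Curvature-squared terms make gravity perturbatively renormalizable, at the cost of a ghost [1]. They also produce new black holes, as Lü *et al.* [2] found numerically in Einstein-Weyl gravity. When a Maxwell field is added, the Reissner-Nordström (RN) metric is not a solution, and two numerical branches take its place [3,4]. Li and Liu [5] identified one branch as RN-like and observed that its near-extremal charge-to-mass ratio lies below the RN value. Pravda, Pravdová and Turner [6] derived the horizon series to all orders and tuned it numerically to asymptotic flatness. They left open whether an asymptotically flat extremal black hole exists. Expansions in the coupling were given in Refs. [7,8]. Recently, Goldstein and Jejjala [9] gave a computer-assisted existence proof for neutral non-Schwarzschild black holes near one horizon radius.

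Explicit approximate metrics have been built from continued fractions [10,11] and from Liao's Homotopy Analysis Method (HAM) [12]. The closest work is that of Li, Zhang, Zou and Lai [13], who computed second-order HAM approximations to charged black holes at two parameter points and compared them with numerical solutions. These works do not prove that the approximated black hole exists, bound the error, or establish convergence.

In this paper we supply all three for the RN-like branch. The general tools are classical: topological shooting [14], the maximum principle, and resummation by a conformal map. The new ingredients are a trapping region for the field equations, an exact mass formula, and explicit supersolutions of the linearized equations.

Sec. 2 reduces the field equations and proves existence (Theorem 1). Sec. 3 derives the closed-form bounds (Theorem 2) and the convergent series (Theorem 3), and compares them with earlier results. Sec. 4 discusses what remains open.

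## 2 The Einstein-Maxwell-Weyl gravity

We take the action and ansatz

$$\mathcal I=\int d^4x\sqrt{-g}\,\big(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-\kappa F_{\mu\nu}F^{\mu\nu}\big),\qquad \alpha,\kappa>0,$$

$$ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2d\omega^2,\qquad \frac{dA_t}{dr}=-\frac{Q_0}{r^2}\sqrt{\frac hf}.\tag{1}$$

Put $q=\sqrt\kappa\,|Q_0|$. In all derivations lengths are measured in units of the horizon radius $r_0$, which leaves two parameters,

$$\mu=\frac{r_0^2}{2\alpha},\qquad \epsilon=\frac{q^2}{r_0^2}.\tag{2}$$

Write the metric as $r^2(-H\,dt^2+dy^2/H+d\omega^2)$, with a prime denoting $d/dy$. Then $h=r^2H$ and $f=Hr'^2/r^2$. By Eqs. (26)–(28) of Ref. [6], with $\Omega=r$ and $\mathcal H=-H$, the field equations are

$$H''=2-6w,\qquad (Hr')'=wr,\qquad w''=\mu(rr''-2r'^2),\tag{3}$$

$$H'w'-2w+3w^2=\mu\,(rr'H'+3Hr'^2-r^2+\epsilon).\tag{4}$$

The first equation defines $w$. The constraint (4) is preserved by (3).

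At a nondegenerate horizon $y=0$ we set $r=1$, $H=0$, $H'=1$ and $w=w_0>0$. Then $r'(0)=w_0$, and (4) fixes $w'(0)$. The function $\Phi=\mu r^2-2w$ obeys $\Phi''=6\mu r'^2$, so $r'$ determines $r,\Phi,w,H$ by integration. The remaining equation is

$$r'=\frac1H\int_0^y wr\,dy.\tag{5}$$

For small $y$ its right side is a contraction near the constant $w_0$, both on continuous and on holomorphic functions. The local solution is therefore unique, and analytic in $(y,w_0,\mu,\epsilon)$.

Let a dot denote $r\,d/dr$, and define

$$\begin{gathered}p=\frac{r'}r,\quad N=\frac rp=\sqrt{\frac hf},\quad a=pH',\quad s=a+2f-w,\quad \tau=\frac sf,\\ D=1-f-w,\quad P=D-s,\quad Y=\dot w+w,\quad z=\mu r^2,\quad K=z-\dot w.\end{gathered}\tag{6}$$

The second equation of (3) reads $\dot p=(1-\tau)p$, so $\tau$ is analytic at the horizon. Eqs. (3) and (4) become

$$\dot f=w-s,\qquad \dot N=\tau N,\qquad \dot a=(1-\tau)a+2-6w,\qquad \dot Y=-\tau K,\tag{7}$$

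$$\mu(r^2P-\epsilon)=w(2P+3s)-aY.\tag{8}$$

Differentiating the definitions gives

$$\dot D=s-Y,\quad \dot P=-2P+a\tau,\quad f\dot\tau=(f-2w)\tau+2D-Y,\quad \dot K=3z-(1-\tau)K.\tag{9}$$

In particular, once $K$ is positive it stays positive. At the horizon $f=s=0$, $a=\dot f=w_0$, and

$$\tau_0=\frac{\mu(1-\epsilon-w_0)}{2w_0^2},\qquad Y_0=2\epsilon-\frac{(\mu-2w_0)(1-\epsilon-w_0)}{w_0}.\tag{10}$$

Thus $w_0$ is the horizon slope of $f$, whose RN value is $1-\epsilon$. For $0<\epsilon<1$, both $\tau_0$ and $Y_0$ are positive exactly on the nonempty interval

$$w_-<w_0<1-\epsilon,\qquad w_-=\tfrac14\Big(2+\mu-\sqrt{(\mu-2)^2+8\mu\epsilon}\Big)>0.\tag{11}$$

We call such a solution *RN-like* if it reaches $r=\infty$ with $f,\tau,Y>0$ for all $r>1$. For $\epsilon=1$ the term refers to the limits constructed in Step 4 below.

**Theorem 1.** *For all $\alpha>0$, $r_0>0$ and $0<q\le r_0$ there is an RN-like solution. It has $f,h>0$ for $r>r_0$ and, after normalizing $t$, satisfies $f,h=1-2M/r+O(r^{-2})$. For $q<r_0$ it extends analytically through a nondegenerate horizon. For $q=r_0$ it extends continuously to a degenerate horizon with near-horizon geometry $AdS_2\times S^2$.*

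*Proof.* **Step 1: trapping.** Take $\epsilon<1$ and $w_0$ in (11). Follow the solution for $y>0$ as long as $H,r',\tau,Y>0$. Both $rw$ and $N$ increase, so $rw\ge w_0$ and $r'\le w_0r^2$. By (3), $Hr'\ge w_0y$ and $H\le y+y^2$. Hence

$$H\ge y/r^2,\qquad r'\ge w_0/(1+y).$$

If $r$ stays bounded, then so do $y$, $r'$, $\Phi$, $\Phi'$, $H$ and $H'$. The solution then continues regularly, so $\tau$ or $Y$ must vanish at the endpoint. We call this an *exit*. A solution that does not exit is RN-like.

Up to and including an exit,

$$r^2P>\epsilon.\tag{12}$$

This holds at the horizon. At a first point of equality, (8) would give $a>0$. Then $(r^2P)^{\cdot}=r^2a\tau>0$ just before that point, a contradiction. Since $f+w+s+P=1$, all four quantities lie in $[0,1]$, and $D>0$.

**Step 2: shooting.** At an exit with $Y=0$ and $\tau>0$, we have $\dot Y=-\tau(z+w)<0$.

At an exit with $\tau=0$, we have $f\dot\tau=2D-Y\le0$, so $Y>0$. If $\dot\tau$ vanished there, differentiating (9) would give $f\ddot\tau=-2Y<0$. This is incompatible with $\tau>0$ before the exit, so $\dot\tau<0$.

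The two kinds of exit are thus exclusive and transversal. They define disjoint open subsets of (11).

At $w_0=w_-$ the horizon values satisfy $Y=0$, $\tau>0$, $\dot Y<0$, so nearby data exit through $Y=0$. At $w_0=1-\epsilon$ they satisfy $\tau=0$, $Y=2\epsilon$, and differentiating (9) gives $3w_0\dot\tau=-4\epsilon$. Nearby data therefore exit through $\tau=0$. Both open sets are nonempty, so by connectedness some $w_0$ has no exit.

**Step 3: asymptotic flatness.** Here we use only $f>0$ and $w,s,P,Y\ge0$.

Since $w$ is bounded, $K$ is positive somewhere, and hence eventually. Then $Y$ is nonincreasing, $K=z+O(1)$, and (8) gives $P=O(r^{-2})$. Integrating $\dot Y=-\tau K$ gives $\int^\infty rs\,dr<\infty$. From

$$\frac{d(rf)}{dr}=1-P-2s\tag{13}$$

it follows that $r(1-f)$ has a finite limit $2M$. In particular $z/2\le K/f\le2z$ for large $r$.

For such $r$, with $k=2+2\mu$,

$$\frac d{dr}(Y-krD)\ge kY-(2\mu r+2k)D\ge k(Y-krD).$$

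Since $Y-krD$ is bounded above, this forces $Y\le krD$. Consequently

$$\frac{dY}{dr}\le-\frac{\mu r}2(D-P)\le-\frac{\mu}{2k}Y+O(r^{-1}),\qquad \frac{dD}{dr}\ge-kD.$$

The first chain gives $Y=O(r^{-1})$ and $\int_r^{r+1}s\,dr\le2Y/(\mu r)$. The second inequality gives $D(r)\le e^k\int_r^{r+1}(P+s)\,dr$. Therefore

$$D,s,\tau=O(r^{-2}),\qquad f=1-\frac{2M}r+O(r^{-2}),\qquad \dot w=O(r^{-1}),\qquad \ddot w=O(1).\tag{14}$$

Finally $N=N_\infty(1+O(r^{-2}))$, and rescaling $t$ sets $N_\infty=1$.

**Step 4: the extremal case.** Fix $\mu$ and take RN-like solutions with $\epsilon\uparrow1$, so that $w_0\to0$.

They satisfy $Y\le9z+2$. Indeed, if this failed at $r_1$, then $K<0$ and $\dot Y>0$ would persist on $[r_1,3r_1]$. There $\dot w>1$, so $w$ would grow by more than $\ln3>1$. Thus $\dot f$ and $\dot w$ are locally bounded, and a subsequence of $(f,w)$ converges locally uniformly on $[1,\infty)$. The limit has $f(1)=w(1)=0$.

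Suppose the limiting $w$ vanished at some $r_1>1$. Since $rw$ is nondecreasing, it would vanish on $[1,r_1]$. On that interval $\dot f=w-s$ would give $f,s,a\to0$ and $P\to1$ in $L^1$. Eq. (8) would then give $r^2=1$ on the whole interval, which is absurd. So the limit has $w>0$ for $r>1$.

In the normalization $H'(0)=1$, the identity $(H'^2-4H)'=-12wH'$ shows that $H'^2\le1+4H$ wherever $H'>0$. Hence $a\le w_0r+2\sqrt f$. Since $\dot f=2w-2f-a$, the limit satisfies $\dot f\ge2(w-f-\sqrt f)$ almost everywhere. A nonnegative $f$ obeying this cannot vanish at a point $r>1$.

The equations for $(f,w,Y,\tau)$ are therefore uniformly regular on compact subsets of $r>1$. A subsequence converges to a solution with $w,s,Y\ge0$ and $r^2P\ge1$, and Step 3 applies to it.

Normalize $N_\infty=1$. Since $N\le1$ and $dy=N\,dr/r^2$, the surface $r=1$ lies at finite $y$, say $y=0$. There $H\to0$ and $H''\to2$. By (13), $f\le(1-1/r)^2$, so the distance $\int dr/\sqrt f=\int r\,dy/\sqrt H$ to this surface diverges. This forces $H'(0)=0$, and $H=y^2(1+o(1))$. The ingoing form $r^2(-H\,dv^2+2\,dv\,dy+d\omega^2)$ gives the stated extension and near-horizon limit. ∎

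The relation $r_0=q$ and the $AdS_2\times S^2$ throat were known from local and perturbative expansions [6,7]. Theorem 1 connects this throat to a flat infinity for every charge.

## 3 Analytically approximate solutions

From now on $N(\infty)=1$ and $A_t(\infty)=0$. We begin with closed-form approximations valid for all parameters. Let $M_0=(r_0^2+q^2)/(2r_0)$ be the RN mass, and put $w_0=0$ in the extremal case.

**Theorem 2.** *Every RN-like solution satisfies, for all $r>r_0$,*

$$1-\frac{2M}r+\frac{q^2}{r^2}\le h\le f\le1-\frac{2M_0}r+\frac{q^2}{r^2},\qquad 1-\frac{2\alpha}{r^2}\le\frac{rA_t}{Q_0}\le1,\tag{15}$$

$$w_0(1-w_0)<\frac{r_0}{\alpha}(M-M_0)\le\frac23.\tag{16}$$

*If $\mu\ge1$, the constant $\frac23$ can be replaced by $\frac12(1-w_0^2)-\frac1{10}\epsilon^2$.*

*Proof.* The upper bound on $f$ follows from (13) and $r^2P\ge\epsilon$. Since $N\le1$, we have $h\le f$ and $x:=A_t/Q_0\le1/r$.

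By (7), $(Y/N)^\cdot=(z+w)(1/N)^\cdot$. Integrating to infinity gives $1-N\le Y/z$. Also $-d(D/r^3)/dr=(Y+3D-s)/r^4\ge Y/r^4$. Hence

$$\frac1r-x=\int_r^\infty\frac{1-N}{r^2}\,dr\le\frac{D}{\mu r^3}\le\frac1{\mu r^3},$$

which is the lower bound on $A_t$.

For the mass, define

$$\Xi=\mu\Big[r(1-f)+\frac\epsilon r\Big]+\frac{2fY+wD}{r}.$$

Eqs. (7)–(9) and (13) give

$$r^2\frac{d\Xi}{dr}=w(2P+3s)-aY+2zs+(2fY+wD)^\cdot-(2fY+wD)=YP.$$

Integration yields the exact formula

$$\frac{r_0}\alpha(M-M_0)=w_0(1-w_0)+\int_1^\infty\frac{YP}{r^2}\,dr.\tag{17}$$

The integral is positive, since $P>0$ and $Y\ge0$ does not vanish identically. To bound it above, use $P\le1-w$ and

$$\frac{Y(1-w)}{r^2}=\frac d{dr}\frac{w-w^2/2}{r}+\frac{2w-3w^2/2}{r^2},\qquad 2w-\tfrac32w^2\le\tfrac23.$$

This proves (16).

For the sharper bound, write

$$\frac{YP}{r^2}=-\frac d{dr}\frac{D^2}{2r}-\frac{P^2+s(2Y-s)}{2r^2}.$$

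As $P\ge\epsilon/r^2$, it suffices to show $2Y\ge s$. We have

$$(2Y-s)^\cdot=-\tau(2z+w-2Y-s)-(3s-Y)-2P.$$

For $\mu\ge1$ the right side is negative wherever $2Y<s$, because $s\le1$. A negative value of $2Y-s$ could therefore never return to its limit $0$ at infinity.

Finally, regard $h$ as a function of $x$. Eqs. (7) and (9) give $h_x=-rN(w+s)$, which tends to $-2M$ at $x=0$, and $h_{xx}=2r^2(P+2s)\ge2\epsilon$. Thus $h\ge1-2Mx+\epsilon x^2$. This quadratic decreases on $[0,1]$ because $M>\epsilon$. Since $x\le1/r$, the lower bound on $h$ follows. ∎

So the RN function of mass $M_0$ approximates both $h$ and $f$ to within $4\alpha/(3r_0r)$, up to and including extremality. For the extremal solutions,

$$q<M\le q+\frac{2\alpha}{3q},\qquad\text{and}\qquad M\le q+\frac{2\alpha}{5q}\quad\text{if }q^2\ge2\alpha.\tag{18}$$

The first inequality proves the observation of Ref. [5]. The last expression is the first-order extremal mass of Ref. [8], which is thus an upper bound at finite coupling.

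We now turn to approximations of arbitrary accuracy, in the region

$$\mathcal R=\{\mu\ge2,\ 0\le\epsilon<1\}\ \cup\ \{\mu\ge2-2\epsilon,\ 0\le\epsilon\le\tfrac15\}.$$

We use the unknowns $f$ and $w$, in which the field equations are quadratic:

$$\begin{aligned}E_1&:=K\dot f-2f\ddot w-z(1-f)+2w-3w^2+\mu\epsilon=0,\\ E_2&:=f\ddot w+(w-f)\dot w+z(1-f-w)-2w+3w^2-\mu\epsilon=0.\end{aligned}\tag{19}$$

To see the equivalence when $f,K>0$, put $s=w-\dot f$ and $a=w+s-2f$. Then $E_1+E_2=-f(\dot Y+\tau K)$. When this vanishes, $E_2=0$ is (8), and its derivative is $K[\dot a-(1-\tau)a-2+6w]=0$. The remaining fields are

$$N=\frac Kz\exp\Big(3\int_r^\infty\frac{\dot w}{K}\frac{dr}r\Big),\qquad h=N^2f,\qquad A_t=Q_0\int_r^\infty\frac{N}{r^2}\,dr.\tag{20}$$

Let $X=(f-1+1/r,\ w-1/r)$ be the deviation from Schwarzschild, and let $\mu_*=\max(\mu,2)$. Introduce an embedding parameter $\xi$ and a convergence-control parameter $\hbar\in(0,1)$. The zero-order deformation equation is

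$$E\big(X;\ \mu_*+\lambda(\mu-\mu_*),\ \lambda\epsilon\big)=0,\qquad \lambda=\frac{\ln[1-(1-\hbar)\xi]}{\ln\hbar}.\tag{21}$$

Nonlinear functions of the embedding parameter are part of Liao's general framework [12]. We choose this one because it maps a disc into a thin neighborhood of $[0,1]$.

Write $X=\sum_{n\ge1}X_n\xi^n$, and let $L$ be the linearization of $E$ at Schwarzschild with $\mu=\mu_*$. The higher-order deformation equations are

$$LX_n=-[\xi^n]\,E\Big(\sum_{k<n}X_k\xi^k;\ \mu_*+\lambda(\mu-\mu_*),\ \lambda\epsilon\Big),\tag{22}$$

where $[\xi^n]$ extracts a Taylor coefficient. Let $f^{[n]}$, $h^{[n]}$, $A_t^{[n]}/Q_0$ be the Taylor polynomials of degree $n$ of $f$, $h$, $A_t/Q_0$, evaluated at $\xi=1$.

**Theorem 3.** *Let $(\mu,\epsilon)\in\mathcal R$ with $\epsilon>0$. Exactly one horizon slope $0<w_0<1-\epsilon$ gives an asymptotically flat black hole, meaning $f>0$ for all $r>r_0$ and $f\to1$, $w\to0$. There are constants $C,\hbar_0>0$, depending only on $(\mu,\epsilon)$, such that*

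$$\Big|\frac{f^{[n]}}f-1\Big|+\Big|\frac{h^{[n]}}h-1\Big|+\Big|\frac{A_t^{[n]}}{A_t}-1\Big|\le\frac C\hbar\Big(1-\frac\hbar2\Big)^n\frac{r_0}r\tag{23}$$

*for all $0<\hbar\le\hbar_0$, all $n$ and all $r>r_0$.*

In particular $\hbar$ need not be tuned: the choice $\hbar=n^{-1/2}$ gives an error $O(\sqrt n\,e^{-\sqrt n/2})$.

*Proof.* **Step 1: such black holes are RN-like.** In $\mathcal R$ we have $\mu\ge2-2\epsilon>2w_0$ and $\mu>2\epsilon$. By (10), $Y_0<2\epsilon$. So $K>0$ at the horizon, and hence everywhere.

If $w_0\le w_-$, or if the solution exits through $Y=0$, there is a point with $\tau>0$, $Y\le0$ and $D>0$. While $\tau>0$, $Y$ then decreases and $D$ increases. At a first zero of $\tau$ we would have $f\dot\tau=2D-Y>0$, which is impossible. So $D$ does not tend to $0$.

After an exit through $\tau=0$, we have $\tau<0$ and $Y>\max(0,2D)$. While $\tau<0$, $Y$ increases and $D$ decreases, so $\tau$ cannot return to zero. Then $\dot w+w$ stays above a positive constant, and $w$ does not tend to $0$.

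Neither case is asymptotically flat.

**Step 2: function spaces.** Let $\mathcal X$ consist of pairs $(\phi,\psi)=(-m/r+\tilde\phi,\ m/r+\tilde\psi)$ of $C^1$ functions on $[1,\infty)$, with $\phi(1)=0$ and $(1-1/r)\ddot\psi$ continuous up to $r=1$. The norm is

$$|m|+\sup\Big[r^{3/2}\big(|\tilde\phi|+|\dot{\tilde\phi}|+|\tilde\psi|\big)+r^{1/2}|\dot{\tilde\psi}|+r^{-1/2}(1-\tfrac1r)|\ddot{\tilde\psi}|\Big].$$

Let $\mathcal Y$ consist of pairs of continuous functions with norm $\sup r^{-1/2}|g|$. Then $E$ is a continuous polynomial map from $\mathcal X$ and the parameters to $\mathcal Y$. By (14), subextremal RN-like solutions belong to $\mathcal X$.

Conversely, consider a real zero of $E$ with $f>0$ for $r>1$, $K>0$ for $r\ge1$, and $w(1)>0$. Since $\dot w$ is bounded, $f\ddot w\to0$ at $r=1$, so $\dot f(1)=w(1)$. By (20), $N$ is continuous and positive there. After rescaling $y$, the solution obeys (5) with continuous $r'$. It is therefore the analytic horizon solution with $w_0=w(1)$.

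**Step 3: reduction of the linearized equations.** Fix an RN-like solution with parameters in $\mathcal R$, or Schwarzschild if $\epsilon=0$. For a variation $(\phi,\psi)$ of $(f,w)$, put

$$J=K\phi-2f\dot\psi+a\psi,\qquad U=z+2\dot w+\tau K=3z+(\tau-2)K.$$

Using (7) and (9),

$$\delta E_1=\dot J-(1-\tau)J,\qquad \delta E_2=f\ddot\psi+(w-f)\dot\psi-(K+2-6w)\psi-U\phi.$$

Eliminating $\phi$ gives $\delta E_2=-\mathcal L\psi-UJ/K$, where

$$\mathcal L\psi=-\frac1\rho(\rho f\dot\psi)^\cdot+\Big(K+2-6w-\frac{aU}K\Big)\psi,\qquad \rho=\frac{rN}{K^2}.\tag{24}$$

We need two sign conditions. With $u=1/r$, Step 1, (12) and (15) give

$$0\le Y\le2\epsilon,\qquad w+f\le1-\epsilon u^2,\qquad f\le(1-u)(1-\epsilon u),$$

with $Y<2\epsilon$ if $\epsilon>0$. The first condition is

$$U\ge z-2w\ge\mu r^2-2+2\epsilon u^2\ge\mu-2+2\epsilon\ge0.\tag{25}$$

The second is the existence of a positive supersolution. Substituting $N/r^j$ in (24) and eliminating $f\dot\tau$ by (9) gives, for $j=1,2$,

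$$\mathcal L\frac N{r^j}=\frac{N}{r^jK}\,W_j,\qquad W_1=z(z-2w-Y+3s),\qquad W_2=(z+w)K-3z(w+2f-s).\tag{26}$$

If $\mu\ge2$ and $\epsilon>0$, then (25) gives $W_1>z(\mu-2)\ge0$.

If $\epsilon\le1/5$, then $\mu\ge8/5$. On $[0,1]$ we have $u^2(6-5u)\le32/25$ and $u^2(2-5u+4u^2)\le1$. Therefore

$$\begin{aligned}W_2&\ge z(z-w-6f-Y)+w(w-Y)\\&\ge z\big[z-(6-5u)-\epsilon(2-5u+4u^2)\big]-\epsilon^2\\&\ge zr^2\big(\mu-\tfrac{32}{25}-\epsilon\big)-\epsilon^2>0.\end{aligned}$$

So throughout $\mathcal R$, one of the functions $\psi_*=N/r^j$ satisfies $\mathcal L\psi_*>0$ on $[1,\infty)$.

**Step 4: inversion.** At $r=1$ the operator $\mathcal L$ has exponents $0,0$. Let $\psi_h$ be its regular solution with $\psi_h(1)=1$. The ratio $v=\psi_h/\psi_*$ obeys

$$(\rho f\psi_*^2\dot v)^\cdot=\rho\psi_*(\mathcal L\psi_*)\,v.$$

Hence $v$ and the flux $\rho f\psi_*^2\dot v$ are positive and increasing for $r>1$. Since $\rho=O(r^{-3})$, it follows that $\psi_h>0$ and $\psi_h\to\infty$. Define

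$$\mathcal Gg(r)=\psi_h(r)\int_r^\infty\frac{1}{\rho f\psi_h^2}\Big(\int_1^{r_a}\rho\psi_hg\,\frac{dr_b}{r_b}\Big)\frac{dr_a}{r_a}.\tag{27}$$

This operator preserves positivity. Truncating the outer integral at $r_1$ gives the solution of $\mathcal L\psi=g$ that is regular at the horizon and vanishes at $r_1$. Because $\psi_h\to\infty$, any bounded regular solution equals $\mathcal Gg$.

Let $g=O(r^{1/2})$. At large $r$, the coefficient of $\psi$ in $\mathcal L$ is $z+O(1)$ and that of $\dot\psi$ is bounded. Thus $\mathcal Lr^{-3/2}\ge\mu r^{1/2}/2$ beyond some $r_2$.

It follows that some positive combination $\psi_b$ of $r^{-3/2}$ and $\psi_*$ satisfies $\mathcal L\psi_b\ge|g|$ everywhere. It bounds the truncated integrals for $|g|$, so (27) converges absolutely. The maximum principle on $[r_2,r_1]$ then gives $\mathcal Gg=O(r^{-3/2})$. The equation divided by $r^2$ has bounded coefficients in $d/dr$, so interpolation on unit intervals gives the same decay for the first two $r$-derivatives. Since $\mathcal L(1/r)=\mu r+O(1/r)$, a source $kr+O(r^{1/2})$ has the solution $k/(\mu r)+O(r^{-3/2})$.

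The equations $\delta E=(g_1,g_2)\in\mathcal Y$, with $\phi(1)=0$, are now equivalent to

$$\begin{gathered}J=\frac rN\Big[N(1)w_0\psi(1)+\int_1^r\frac{Ng_1}{r^2}\,dr\Big],\\ \psi=-\mathcal G\Big(g_2+\frac UKJ\Big),\qquad \phi=\frac{J+2f\dot\psi-a\psi}K.\end{gathered}\tag{28}$$

At $r=1$ the second formula is a linear equation for $\psi(1)$. Its coefficient is

$$1+N(1)w_0\,\mathcal G\Big(\frac{Ur}{KN}\Big)(1)\ge1$$

by (25), so $\psi(1)$ is uniquely determined.

At infinity $J=kr+O(r^{1/2})$ for some $k$, and $U/K=1+O(r^{-2})$. Hence $\psi$ and $-\phi$ both equal $-k/(\mu r)+O(r^{-3/2})$. The equation $\delta E_1=g_1$ gives $\dot\phi+\phi=O(r^{-3/2})$. So $(\phi,\psi)\in\mathcal X$, and $\delta E:\mathcal X\to\mathcal Y$ is an isomorphism.

**Step 5: uniqueness and analyticity.** Let $S(\mu,\epsilon)$ be the set of RN-like solutions, or just Schwarzschild when $\epsilon=0$. Take a sequence of such solutions whose parameters converge in $\mathcal R$. By (11), a subsequence of the slopes $w_0$ has a positive limit.

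If the limiting $\epsilon$ is positive, the limit solution is RN-like. Indeed, exits persist under small changes of $(w_0,\mu,\epsilon)$, and data near the ends of (11) exit. If the limiting $\epsilon$ is zero, then the limiting $\mu$ is at least $2$, so $w_-\to1$ and the limit is Schwarzschild.

The convergence is smooth on compact subsets of $[1,\infty)$. The estimates (14) are uniform, because $Y<2$, $f\ge1-2M/r$, and $M$ is bounded by (16). They are stronger than the norm of $\mathcal X$ requires by a factor $r^{-1/2}$. The subsequence therefore converges in $\mathcal X$.

By Step 4 and the implicit function theorem, each element of $S$ lies on a locally unique branch of zeros of $E$, holomorphic in $(\mu,\epsilon)$. If $\epsilon>0$, Steps 1 and 2 show that the nearby real points of this branch over $\mathcal R$ are again RN-like.

Together with the compactness just proved, this shows that $\#S$ is finite and locally constant on the connected set $\mathcal R\cap\{\epsilon>0\}$. It also shows that $\#S\le1$ near $(2,0)$. By Theorem 1, $\#S=1$ throughout $\mathcal R$, and the solution coincides locally with a holomorphic branch.

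**Step 6: convergence.** For $0\le\lambda\le1$ the parameters in (21) stay in $\mathcal R$. Hence $X(\lambda)$ extends to a bounded holomorphic function on a $\delta$-neighborhood of $[0,1]$. By (20), after decreasing $\delta$, the same holds in the supremum norm for

$$r\Big(\frac f{1-1/r}-1\Big),\qquad r\Big(\frac h{1-1/r}-1\Big),\qquad r\Big(\frac{rA_t}{Q_0}-1\Big).$$

On the disc $|\xi|\le(1-\hbar/2)^{-1}$ we have $|(1-\hbar)\xi|\le1-\hbar/2$. So $1-(1-\hbar)\xi$ has modulus in $[\hbar/2,2]$ and argument in $(-\pi/2,\pi/2)$. Therefore $\lambda$ lies within $2/|\ln\hbar|$ of $[0,1]$.

For $\hbar\le\hbar_0=e^{-2/\delta}$, Cauchy's estimate bounds the $n$th Taylor coefficients by $C_1(1-\hbar/2)^n$, with $C_1$ independent of $\hbar$. For the exact solution, $f/(1-1/r)$, $h/(1-1/r)$ and $rA_t/Q_0$ are bounded below by a positive constant. Summing the tail of the series gives (23). ∎

Formulas (27) and (28) solve every equation (22) by quadratures, on the background

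$$f=1-\frac1r,\quad w=\frac1r,\quad N=1,\quad a=\frac3r-2,\quad K=\mu_*r^2+\frac1r,\quad U=\mu_*r^2-\frac2r.$$

The only further input is $\psi_h$. Apart from $r=1$, the finite singular points of $\mathcal L$ are $r=0$ and the roots of $\mu_*r^3=-1$. All have $\operatorname{Re}r<1/2$, so the Frobenius series of $\psi_h$ in $1-1/r$ converges on the whole exterior.

We close with two comparisons. The examples of Ref. [13] have $(\mu,\epsilon)=(4,\frac14)$ and $(\frac{16}9,\frac9{64})$. Both lie in $\mathcal R$, so Theorem 3 applies at both points. For the first ($\alpha=\frac12$, $r_0=2$, $q=1$), Eq. (11) gives $(3-\sqrt3)/2<w_0<3/4$. Theorem 2 then gives

$$1.296<M<1.324.$$

The $1/r$ terms of the approximations to $f$ and $h$ printed in Ref. [13] give $M\approx1.278$ and $M\approx1.281$. Both lie outside this interval. Its midpoint $1.310$ is therefore provably more accurate than either.

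For $(\mu,\epsilon)=(1,\frac18)$, Ref. [6] reports $w_0\approx0.7309$ and $2M\approx1.327$. With this slope Theorem 2 gives $1.321<2M<1.357$, in agreement. The numerical branch of Ref. [6] at $\mu=1$ stops near $\epsilon\approx0.41$, whereas Theorem 1 gives solutions all the way to $\epsilon=1$.

## 4 Conclusions and discussions

We have proved that RN-like black holes exist in Einstein-Maxwell-Weyl gravity for every positive coupling, every radius and every charge up to extremality. This answers the existence question for extremal black holes raised in Ref. [6]. All these solutions obey closed-form bounds, which imply $M>q$. On the unbounded two-parameter region $\mathcal R$, the solution is unique and is the sum of a homotopy series whose relative error tends to zero uniformly on the exterior.

Several questions remain. We have not proved uniqueness or convergence outside $\mathcal R$, including at extremality. The constants $C$ and $\hbar_0$ in (23) have not been evaluated, so the fully explicit error bounds are those of Theorem 2. The extremal metric is only shown to extend continuously to its horizon. The second numerical branch, which is not RN-like, is not treated here.
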